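\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb, amsthm}
\def\Prim{\operatorname{Prim}}
\def\dist{\operatorname{dist}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\TT{\mathcal{T}}
\def\OO{\mathcal{O}}
\def\KK{\mathcal{K}}
\def\EE{\mathcal{E}}
\def\ts{\tilde\sigma}
\def\tta{\tilde\tau}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Rigidity of Crossed Products by Expanding Endomorphisms]{Rigidity of Crossed Products by\\Expanding Endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two relative Cuntz-Pimsner algebras of an endomorphism of $C(X)$: the Toeplitz algebra, which is an Exel crossed product, and Stacey's crossed product. We prove that every expanding map of a closed connected manifold of dimension at least three is superrigid: any continuous map of any compact metric space with an isomorphic Toeplitz algebra is eventually conjugate to it. The isomorphism need not respect a subalgebra or a gauge action, and in fact a homeomorphism of primitive ideal spaces suffices. We also show that two such expanding maps have isomorphic Stacey crossed products if and only if their natural extensions are conjugate.
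\end{abstract}
\maketitle

\section{Introduction}

A continuous map $\tau$ of a compact space $Y$ to itself induces an endomorphism $\alpha$ of $C(Y)$, from which one can build several $C^*$-algebras. Among them are Stacey's crossed product \cite{s}, the partial-isometric crossed product of Lindiarni and Raeburn \cite{lr}, and the crossed products of Exel \cite{e}. Brownlowe and Raeburn \cite{br} identified Exel's algebras as relative Cuntz-Pimsner algebras, and determined when the coefficient algebra survives in them. The next question is whether the dynamics survives.

Usually it does not. When $\tau$ is expanding and the transfer operator $L$ averages over preimages, $C(Y)\rtimes_{\alpha,L}\N$ is simple \cite{ev}, and for dilations of a torus it is determined by its $K$-theory \cite{ehr}. The reconstruction theorems for irreversible systems therefore use extra structure. Carlsen, Ruiz, Sims and Tomforde recover a local homeomorphism up to eventual conjugacy from its $C^*$-algebra, the diagonal subalgebra and the gauge action \cite[Theorem~8.10]{crst}, and further actions are used in \cite{abce} to recover it up to conjugacy. Davidson and Katsoulis \cite{dk} recover $\tau$ from its semicrossed product, which is a non-self-adjoint subalgebra of the partial-isometric crossed product.

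Here we show that for expanding maps of closed manifolds of dimension at least three no extra structure is needed. We write $\TT(Y,\tau)$ for the partial-isometric crossed product, which is the Toeplitz algebra of the Hilbert bimodule defined by $\alpha$. Our main theorem says that if $(X,\sigma)$ is such an expanding system and $(Y,\tau)$ is \emph{arbitrary}, then $\TT(Y,\tau)$ is isomorphic to $\TT(X,\sigma)$ if and only if $\tau$ is eventually conjugate to $\sigma$. For a dilation of a torus, this means that $\tau$ is conjugate to $\sigma$. Our second theorem says that, within the class of these expanding maps, Stacey's crossed product is a complete invariant for the natural extension. Both theorems are proved by recovering the dynamics from the ideals. We do not know whether they hold in dimensions one and two.

In \S\ref{sec:toeplitz} we show that the primitive ideal space of $\TT(Y,\tau)$ records which closed subsets of $Y$ have the same limit set. In \S\ref{sec:limit} we prove that a continuous map which preserves all limit sets of $\sigma$ is eventually a power of $\sigma$. A limit set does not record when an orbit visits a point, so we construct paths along which one point of each orbit is isolated from the others and can serve as a clock. This construction adapts Hancock's method for producing paths with non-dense orbits \cite{h}, and it uses our hypothesis on the dimension. We prove the main theorem in \S\ref{sec:rigid}, and treat Stacey's crossed product in \S\ref{sec:stacey}, where we also give an application to $C^*$-algebras of solvable groups.

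\section{The Toeplitz algebra of an endomorphism}\label{sec:toeplitz}

By a \emph{system} $(Y,\tau)$ we mean a nonempty compact metrisable space with a continuous self-map. Put $\alpha(f)=f\circ\tau$ for $f\in C(Y)$. On the Hilbert module $\ell^2(\N)\otimes C(Y)$ we have the unilateral shift $S$ and the diagonal operators
\[
\pi(f)=\pi_\tau(f):=\operatorname{diag}(f,\alpha(f),\alpha^2(f),\dots),
\]
and $\TT(Y,\tau)$ is the $C^*$-algebra they generate. Since $\pi(f)S=S\pi(\alpha(f))$, the elements $S^i\pi(f)S^{*j}$ span a dense subspace. The elements $S^i(1-SS^*)\pi(f)S^{*j}$ span a dense subspace of the essential ideal $I:=\KK(\ell^2(\N))\otimes C(Y)$.

This is the Fock representation of the Toeplitz algebra \cite{p} of the bimodule $C(Y)$ with left action $\alpha$. It is also an Exel crossed product. Indeed, the elements $S^n\pi(f)S^{*n}$ generate a commutative algebra $D$, on which $\beta(a)=SaS^*$ is an injective endomorphism with hereditary range and $L(a)=S^*aS$ is a transfer operator. By \cite[Theorem~4.7]{e} there is a homomorphism of $D\rtimes_{\beta,L}\N$ onto $\TT(Y,\tau)$, and it is injective because it is gauge-equivariant and faithful on the fixed-point algebra $D$. When $Y$ is a point, we recover \cite[Example~4.4]{br}.

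Evaluation at $y\in Y$ gives an irreducible representation $a\mapsto a(y)$ of $\TT(Y,\tau)$ on $\ell^2(\N)$. We use these representations to identify $Y$ with the dense open subset $\Prim I$ of $\Prim\TT(Y,\tau)$. For a nonempty closed subset $Z$ of $Y$, we write $\overline Z$ for its closure in $\Prim\TT(Y,\tau)$, and set $\partial Z:=\overline Z\setminus Y$. The \emph{limit set} $\omega_\tau(Z)$ consists of the limits in $Y$ of sequences $\tau^{n_k}(z_k)$ with $z_k\in Z$ and $n_k\to\infty$. The ideals of algebras of this kind have been studied in general by Kwa\'sniewski \cite{k}, but we need only the following lemma.

\begin{lemma}\label{boundary}
Let $Z$ and $Z'$ be nonempty closed subsets of $Y$. Then $\partial(\tau Z)=\partial Z$, and $\partial Z=\partial Z'$ implies $\omega_\tau(Z)=\omega_\tau(Z')$.
\end{lemma}

\begin{proof}
The set $\partial Z$ is the hull of $I+J_Z$, where $J_Z=\{a:a(y)=0\text{ for all }y\in Z\}$. The projections $1-S^NS^{*N}$ form an approximate identity for $I$, so the norm of $a$ modulo $I+J_Z$ is
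\[
\|a\|_Z=\lim_{N\to\infty}\,\sup_{y\in Z}\|S^{*N}a(y)S^N\|.
\]
Thus $\partial Z=\partial Z'$ if and only if $\|\cdot\|_Z=\|\cdot\|_{Z'}$. For $a=S^i\pi(f)S^{*j}$ and $N\ge\max(i,j)$ we have $S^{*(N+1)}a(y)S^{N+1}=S^{*N}a(\tau y)S^N$, which gives the first assertion. The second holds because $\|\pi(f)\|_Z$ is the maximum of $|f|$ on $\omega_\tau(Z)$.
\end{proof}

The following relation was introduced by Matsumoto for shifts of finite type \cite{m}.

\begin{definition}
Systems $(X,\sigma)$ and $(Y,\tau)$ are \emph{eventually conjugate} if there are a homeomorphism $h:Y\to X$ and $k\in\N$ such that $\sigma^kh\tau=\sigma^{k+1}h$ and $\tau^kh^{-1}\sigma=\tau^{k+1}h^{-1}$.
\end{definition}

\begin{lemma}\label{easy}
If $(X,\sigma)$ and $(Y,\tau)$ are eventually conjugate, then $\TT(X,\sigma)\cong\TT(Y,\tau)$.
\end{lemma}

\begin{proof}
We may suppose that $Y=X$ and $h$ is the identity. Then $\sigma^k\tau^n=\sigma^{k+n}$ for all $n$, so $\pi_\sigma(f)-S^k\pi_\tau(f\circ\sigma^k)S^{*k}$ belongs to $I$. Hence $\TT(X,\sigma)\subseteq\TT(X,\tau)$, and the other inclusion follows by symmetry.
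\end{proof}

\section{Limit sets of expanding maps}\label{sec:limit}

A smooth self-map $\sigma$ of a closed connected manifold $X$ is \emph{expanding} if there are a Riemannian metric and $\lambda>1$ such that $\|D\sigma(v)\|\ge\lambda\|v\|$ for every tangent vector $v$. Throughout this section, $\sigma$ is expanding, $\dim X\ge3$, and $\omega=\omega_\sigma$.

We recall some elementary facts (see \cite{sh}). The map $\sigma$ is a covering map with a fixed point $p$. Let $q:\tilde X\to X$ be the universal cover, with the lifted metric, and let $\ts$ be the lift of $\sigma$ which fixes a chosen point $\tilde p\in q^{-1}(p)$. Then $\ts$ is a diffeomorphism and $\ts^{-1}$ is $\lambda^{-1}$-Lipschitz. In particular, every ball in $X$ is mapped onto $X$ by some power of $\sigma$, and the number $\deg\sigma$ of sheets is at least $2$. We fix a Lipschitz constant $K\ge\lambda$ for $\sigma$, and $\rho>0$ such that
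\begin{equation}\label{expand}
d(x,y)\le\rho\Longrightarrow d(\sigma x,\sigma y)\ge\lambda\,d(x,y).
\end{equation}

We call a closed set $F\subseteq X$ \emph{thin} if for every $\eta>0$ there exists $\delta>0$ such that every path $[0,1]\to X$ is uniformly within $\eta$ of a path which stays at distance at least $\delta$ from $F$. Closed subsets of thin sets are thin, and successive perturbations show that finite unions of thin sets are thin.

Let $\Sigma$ be the $1$-skeleton of a smooth triangulation of $X$ which has $p$ as a vertex.

\begin{lemma}\label{thin}
The set $\Sigma$ is thin. So is every closed set which is disjoint from $\sigma^{-n}(\Sigma)$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Given $\eta$, take a triangulation so fine that every path is within $\eta/2$ of a path in its $1$-skeleton. Because $\dim X\ge3$, we can move this skeleton by less than $\eta/2$ so that it misses $\Sigma$, and it is then at a positive distance from $\Sigma$. For the second assertion, there is a constant $C$ such that every path in $\tilde X$ is within $C$ of a path in $q^{-1}(\Sigma)$. Applying $\ts^{-n}$ shows that every path in $X$ is within $C\lambda^{-n}$ of a path in the compact set $\sigma^{-n}(\Sigma)$.
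\end{proof}

The next lemma is a version of Hancock's construction \cite{h} in which the time at which the perturbations start varies along the path.

\begin{lemma}\label{hancock}
Let $F$ be thin. There are an integer $r\ge1$ and $\delta>0$ such that for every path $b:[1,\infty)\to\tilde X$ there is a path $b':[1,\infty)\to\tilde X$ satisfying
\begin{itemize}
\item[(i)] $\dist(\sigma^{rj}qb'(t),F)\ge\delta$ for all integers $j\ge t$, and
\item[(ii)] $d(\ts^ib'(t),\ts^ib(t))\le\lambda^{i-r(t-1)}$ for all integers $0\le i\le r(t-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\eta\le1/2$ smaller than the injectivity radius of $X$. Choose $\delta$ so that paths can be moved by at most $\eta$ to stay $2\delta$ away from $F$, and choose $r$ with $\lambda^{-r}\le\min(1/2,\delta)$. Put $b_0=b$. Given $b_{j-1}$, we can find a path $e_j$ within $\eta$ of $\ts^{rj}b_{j-1}$ which agrees with it on $[j+1,\infty)$ and satisfies $\dist(qe_j(t),F)\ge2\delta$ for $t\le j$: we perturb the projected path on $[1,j+1]$, lift it, and taper the perturbation along short geodesics over $[j,j+1]$. Put $b_j=\ts^{-rj}e_j$. Then
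\[
d(\ts^ib_j(t),\ts^ib_{j-1}(t))\le\eta\lambda^{i-rj}\quad\text{for }0\le i\le rj,
\]
and the left-hand side vanishes when $j\le t-1$. So the $b_j$ converge uniformly to a path $b'$, and summing over $j>t-1$ gives (ii). Summing over the steps after the $j$th gives $d(\ts^{rj}b'(t),e_j(t))\le\lambda^{-r}\le\delta$, and hence (i).
\end{proof}

We say that a nonempty compact set $E\subseteq\tilde X$ is \emph{tame} if the points $\sigma^iq(z)$ with $z\in E$ and $i\ge0$ stay a positive distance away from $p$. Tameness is not used until \S\ref{sec:stacey}.

\begin{prop}\label{clock}
Let $c:[0,1]\to\tilde X$ be a path. There are a compact set $W\supseteq c([0,1])$ in $\tilde X$ and $\kappa>0$ such that, for every sequence $N_n\to\infty$ in $\N$, there is a path $x:[0,\infty)\to W$ with the following properties:
\begin{itemize}
\item[(a)] every point of $c([0,1])$ is the limit of a sequence $x(s_k)$ with $s_k\to\infty$;
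\item[(b)] for all large $n$, all $s\in[n,n+1]$ and all $i\ge N_n$ with $i\ne n$, we have
\[
d(\sigma^iqx(s),\sigma^nqx(s))\ge\kappa.
\]
\end{itemize}
If $c([0,1])$ is tame, then so is $W$.
\end{prop}

\begin{proof}
Let $r$ and $\delta_0$ be the constants which Lemma~\ref{hancock} gives for $\Sigma$, and put
\[
\Lambda_0:=\{y\in X:\dist(\sigma^{rj}y,\Sigma)\ge\delta_0\text{ for all }j\ge0\},\qquad\Lambda:=\bigcup_{i=0}^{r-1}\sigma^{-i}(\Lambda_0).
\]
Then $\Lambda$ is closed, $\sigma\Lambda\subseteq\Lambda$ and $p\notin\Lambda$. Since $\sigma^{-i}(\Lambda_0)$ misses $\sigma^{-i-rj}(\Sigma)$ for every $j$, the set $F:=\Lambda\cup\{p\}$ is thin by Lemma~\ref{thin}. Let $r_1$ and $\delta_1$ be the constants for $F$. We will arrange that the orbit of $qx(s)$ avoids $\Lambda$ until time $s$ and falls into $\Lambda$ soon afterwards.

Let $\bar c:[1,\infty)\to\tilde X$ run back and forth along $c$, and let $b$ be the result of applying Lemma~\ref{hancock} for $F$ to $\bar c$. Since $\sigma F\subseteq F$, we have $\dist(\sigma y,F)\le K\dist(y,F)$. So with $2\delta:=K^{-r_1}\delta_1$ we have
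\begin{equation}\label{avoid}
\dist(\sigma^iqb(t),F)\ge2\delta\quad\text{for all }i\ge r_1t.
\end{equation}
For each continuous $u:[1,\infty)\to[1,\infty)$ with $u(t)\to\infty$, let $a_u$ be the result of applying Lemma~\ref{hancock} for $\Sigma$ to $b\circ u$. Then
\begin{equation}\label{fall}
\sigma^iqa_u(t)\in\Lambda\quad\text{for all }i\ge r(t+1).
\end{equation}
Two applications of Lemma~\ref{hancock}(ii) with $i=0$ show that $d(a_u(t),\bar c(u(t)))$ is at most $2$ and tends to $0$. So the closure $W$ of the union of the ranges of the $a_u$ is compact, and every point of $c([0,1])$ is a limit point of every $a_u$ at infinity.

Suppose that $c([0,1])$ is tame. Then $\sigma^iqb(t)$ is bounded away from $p$ for $i\ge r_1t$ by \eqref{avoid}, and for $i\le r_1t-C$ by Lemma~\ref{hancock}(ii), where $C$ is a large constant. The inequality $d(\sigma y,p)\le Kd(y,p)$ gives a bound for the remaining $i$. The same argument, with \eqref{fall} in place of \eqref{avoid}, now bounds $\sigma^iqa_u(t)$ away from $p$ uniformly in $i$, $t$ and $u$. Thus $W$ is tame.

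Choose an integer $Q\ge r$ with $\lambda^{r-Q}\le\delta$, and put $R:=Q+r+1$ and $\kappa:=\delta/(RK^{R^2})$. Let $N_n\to\infty$; we may assume that $N_n\le n$. Choose $u$ to grow so slowly that $r_1u((s+Q)/r)\le N_n$ for all large $n$ and all $s\in[n,n+1]$, and define $x(s):=a_u((s+Q)/r)$. We have already checked (a). Fix a large $n$ and $s\in[n,n+1]$, and write $y_i=\sigma^iqx(s)$. From \eqref{avoid}, Lemma~\ref{hancock}(ii) and \eqref{fall} we get
\[
\dist(y_i,\Lambda)\ge\delta\ \text{ for }N_n\le i\le n,\qquad y_i\in\Lambda\ \text{ for }i\ge n+R.
\]
Let $i\ge N_n$. If $i\ge n+R$, then $d(y_i,y_n)\ge\delta$. If $i\le n-R$, then $\delta\le d(y_{i+R},y_{n+R})\le K^Rd(y_i,y_n)$. If $m:=|i-n|$ satisfies $1\le m<R$, then $d(y_n,y_{n+m})\le K^md(y_i,y_n)$, and hence
\[
\delta\le d(y_n,y_{n+mR})\le\sum_{l=0}^{R-1}K^{ml}d(y_n,y_{n+m})\le RK^{R^2}d(y_i,y_n).
\]
This proves (b).
\end{proof}

Knowing the limit sets of all closed sets, rather than just those of points, gives uniform information about orbits.

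\begin{lemma}\label{uniform}
Suppose that $W$ is a compact metric space, and that $\phi,\psi:W\to X$ are continuous maps with $\omega(\phi Z)\subseteq\omega(\psi Z)$ for every nonempty closed $Z\subseteq W$. For each $\epsilon>0$ there is a sequence $P_n\to\infty$ such that, for all large $n$ and all $w\in W$, there exists $m\ge P_n$ with $d(\sigma^n\phi w,\sigma^m\psi w)<\epsilon$.
\end{lemma}

\begin{proof}
Otherwise there are $P\in\N$, $n_k\to\infty$ and $w_k\in W$ with $d(\sigma^{n_k}\phi w_k,\sigma^m\psi w_k)\ge\epsilon$ for all $m\ge P$. Passing to a subsequence, we may suppose that $w_k\to w$, that $\sigma^{n_k}\phi w_k\to z$, and that $d(z,\sigma^m\psi w_k)\ge\epsilon/2$ for all $k$ and all $m\ge P$. The last inequality then holds for $w$ too. So $Z=\{w\}\cup\{w_k:k\in\N\}$ satisfies $z\in\omega(\phi Z)\setminus\omega(\psi Z)$, which is a contradiction.
\end{proof}

\begin{thm}\label{sync}
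Let $c$ and $W$ be as in Proposition~\ref{clock}. Suppose that $\phi:W\to X$ is continuous and that $\omega(\phi Z)=\omega(qZ)$ for every nonempty closed $Z\subseteq W$. Then there are $k,l\in\N$ such that $\sigma^k\phi=\sigma^lq$ on $c([0,1])$.
\end{thm}

\begin{proof}
Choose $0<\epsilon\le\rho$ with $(K+1)\epsilon\le\kappa$. Lemma~\ref{uniform} gives $P_n\to\infty$ such that, for large $n$, each $\sigma^nqw$ is within $\epsilon$ of $\sigma^m\phi w$ for some $m\ge P_n$. By decreasing the $P_n$, we may assume that $P_{n+1}\le P_n+1$. Applying the lemma in the other direction gives $N_n\to\infty$ such that, for large $n$ and every $m\ge P_n$, each $\sigma^m\phi w$ is within $\epsilon$ of $\sigma^iqw$ for some $i\ge N_n$. Let $x$ be the path which Proposition~\ref{clock} provides for this sequence. According as $i=n$ or $i\ne n$, we find that
\begin{equation}\label{gap}
d(\sigma^m\phi x(s),\sigma^nqx(s))\quad\text{is either less than $\epsilon$ or greater than $K\epsilon$}
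\end{equation}
whenever $n$ is large, $m\ge P_n$ and $s\in[n,n+1]$.

Fix a large $l$, choose $k\ge P_l$ with $d(\sigma^k\phi x(l),\sigma^lqx(l))<\epsilon$, and define
\[
d_j(s):=d(\sigma^{k+j}\phi x(s),\sigma^{l+j}qx(s)),\qquad J_j:=[l+j,l+j+1].
\]
Since $k+j\ge P_{l+j}$, the dichotomy \eqref{gap} applies to $d_j$ on $J_j$. We claim that $d_i<\epsilon$ on $J_j$ for all $i\le j$, and prove this by induction on $j$.

First consider the left endpoint of $J_j$. For $j=0$ the claim holds there by our choice of $k$. For $j\ge1$, the inductive hypothesis gives $d_i<\epsilon$ for $i<j$; then $d_j\le Kd_{j-1}<K\epsilon$, and \eqref{gap} forces $d_j<\epsilon$. Now continuity and \eqref{gap} imply that $d_j<\epsilon$ on all of $J_j$. If $i<j$ and $d_{i+1}<\epsilon$ on $J_j$, then by \eqref{expand} the function $d_i$ cannot take the value $\epsilon$ on $J_j$, so $d_i<\epsilon$ on $J_j$. This proves the claim.

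The claim and \eqref{expand} give $d_0\le\lambda^{-j}\epsilon$ on $J_j$. So $d_0(s)\to0$ as $s\to\infty$, and the result follows from Proposition~\ref{clock}(a).
\end{proof}

\begin{cor}\label{power}
If $g:X\to X$ is continuous and $\omega(gZ)=\omega(Z)$ for every nonempty closed $Z\subseteq X$, then $\sigma^kg=\sigma^l$ for some $k,l\in\N$.
\end{cor}

\begin{proof}
Take for $c$ a lift of a space-filling path in $X$, and apply Theorem~\ref{sync} to $\phi=gq$.
\end{proof}

\section{Superrigidity of $\TT(X,\sigma)$}\label{sec:rigid}

\begin{thm}\label{main}
Let $\sigma$ be an expanding map of a closed connected manifold $X$ of dimension at least $3$, and let $(Y,\tau)$ be any system. Then the following are equivalent:
\begin{itemize}
\item[(1)] $(X,\sigma)$ and $(Y,\tau)$ are eventually conjugate;
\item[(2)] $\TT(X,\sigma)$ and $\TT(Y,\tau)$ are isomorphic;
\item[(3)] $\TT(X,\sigma)$ and $\TT(Y,\tau)$ are Morita equivalent;
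\item[(4)] $\Prim\TT(X,\sigma)$ and $\Prim\TT(Y,\tau)$ are homeomorphic.
\end{itemize}
Moreover, every homeomorphism of $\Prim\TT(Y,\tau)$ onto $\Prim\TT(X,\sigma)$ restricts to an eventual conjugacy of $Y$ onto $X$.
\end{thm}

\begin{proof}
Lemma~\ref{easy} gives (1)$\Longrightarrow$(2), and (2)$\Longrightarrow$(3)$\Longrightarrow$(4) hold for all $C^*$-algebras. So it suffices to prove the last assertion. Let $h$ be such a homeomorphism.

We first show that $h(Y)=X$. For every closed ball $B\subseteq X$ there exists $n$ with $\sigma^nB=X$, so Lemma~\ref{boundary} gives $\partial B=\partial X=\Prim\TT(X,\sigma)\setminus X$. Hence every neighbourhood of a point outside $X$ meets every nonempty open subset of $X$. It follows that every open Hausdorff subset of $\Prim\TT(X,\sigma)$ is contained in $X$. So $h(Y)$ is a nonempty compact open subset of the connected space $X$, and $h(Y)=X$.

Put $g=h\tau h^{-1}:X\to X$. Since $h(\partial Z)=\partial(hZ)$, applying the first part of Lemma~\ref{boundary} to one system and the second part to the other gives
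\begin{equation}\label{both}
\omega_\sigma(gZ)=\omega_\sigma(Z)\quad\text{and}\quad\omega_g(\sigma Z)=\omega_g(Z)
\end{equation}
for every nonempty closed $Z\subseteq X$. By Corollary~\ref{power}, $\sigma^kg=\sigma^l$ for some $k$ and $l$. Since $\sigma^k$ and $\sigma^l$ are local diffeomorphisms, so is $g$. Thus $g$ is a covering map with $\deg g=(\deg\sigma)^m$, where $m:=l-k$, and in particular $m\ge0$.

We have $\sigma^kg=\sigma^m\sigma^k$, so $\sigma^k(\omega_g(Z))=\omega_{\sigma^m}(\sigma^kZ)$. As $\sigma^k$ is surjective, the second equation in \eqref{both} implies that $\omega_{\sigma^m}(\sigma Z)=\omega_{\sigma^m}(Z)$ for all $Z$. If $m=0$, this says that $\sigma$ is the identity. So $m\ge1$, and Corollary~\ref{power} for the expanding map $\sigma^m$ gives $\sigma^{ma+1}=\sigma^{mb}$ for some $a$ and $b$. Comparing degrees shows that $m=1$, so $\sigma^kg=\sigma^{k+1}$.

Now $g$ is expanding for the pull-back of the metric under $\sigma^k$. So the second equation in \eqref{both} and Corollary~\ref{power} for $g$ give $g^i\sigma=g^j$ for some $i$ and $j$, and $j=i+1$ because $\deg g=\deg\sigma\ge2$. Replacing $i$ and $k$ by their maximum shows that $h|_Y$ is an eventual conjugacy.
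\end{proof}

A \emph{dilation matrix} is a matrix $A\in M_d(\Z)$ whose eigenvalues all have modulus greater than $1$. It induces an expanding map $\sigma_A$ of $\T^d=\R^d/\Z^d$.

\begin{cor}\label{torus}
Let $A\in M_d(\Z)$ be a dilation matrix with $d\ge3$, and let $(Y,\tau)$ be any system. Then $\TT(Y,\tau)\cong\TT(\T^d,\sigma_A)$ if and only if $\tau$ is conjugate to $\sigma_A$. In particular, $\TT(\T^d,\sigma_A)$ determines $A$ up to conjugation in $GL_d(\Z)$.
\end{cor}

\begin{proof}
Conjugate systems have isomorphic algebras. Conversely, by Theorem~\ref{main} we may suppose that $Y=\T^d$ and $\sigma_A^k\tau=\sigma_A^{k+1}$. Then $\tau-\sigma_A$ is a continuous map into the finite group $\ker\sigma_A^k$, and is therefore constant. Since $\det(1-A)\ne0$, the affine map $\tau$ has a fixed point, and translation by this point conjugates $\sigma_A$ to $\tau$. For the last assertion, consider the induced maps on $H_1$.
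\end{proof}

\begin{example}\label{ex}
The choice of crossed product matters. For $n\ge1$ let
\[
A_n=\begin{pmatrix}2&n&0\\0&2&0\\0&0&2\end{pmatrix}.
\]
The greatest common divisor of the entries of $A_n-2$ is $n$, so no two of the algebras $\TT(\T^3,\sigma_{A_n})$ are Morita equivalent. Since their primitive ideal spaces differ, this remains true after tensoring with the Cuntz algebra $\OO_2$. On the other hand, the crossed products $C(\T^3)\rtimes_{\alpha,L}\N$ for the averaging transfer operators are classifiable Kirchberg algebras. The computation in \cite{ehr} shows that the ranks of their $K$-groups and the orders of the torsion subgroups do not depend on $n$, and that the class of the unit has finite order. So these algebras fall into finitely many isomorphism classes.
\end{example}

\section{Rigidity of Stacey's crossed product}\label{sec:stacey}

When $\sigma$ is surjective, $\OO(X,\sigma):=\TT(X,\sigma)/I$ is the Cuntz-Pimsner algebra of our bimodule, and is also Stacey's crossed product. It is well known (see \cite{s,p}) that $\OO(X,\sigma)\cong C(\hat X)\rtimes\Z$, where the \emph{natural extension}
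\[
\hat X:=\{(x_n)_{n\in\Z}\in X^\Z:\sigma x_n=x_{n+1}\text{ for all }n\}
\]
carries the shift $\hat\sigma$. Conjugate natural extensions give isomorphic crossed products, and we prove the converse.

\begin{thm}\label{stacey}
Let $\sigma$ and $\tau$ be expanding maps of closed connected manifolds $X$ and $Y$ of dimension at least $3$. If $\OO(X,\sigma)$ and $\OO(Y,\tau)$ are isomorphic, then $(\hat X,\hat\sigma)$ and $(\hat Y,\hat\tau)$ are conjugate.
\end{thm}

The primitive ideal space no longer contains the open subset $X$. Our substitute for it is the union $\EE_X$ of the tame subsets of $\tilde X$. Let $\Pi_X$ be the group of deck transformations of $\tilde X$, and let $\Gamma_X$ be the group generated by $\Pi_X$ and $\ts$. The tame sets are closed under finite unions and under the action of $\Gamma_X$. We call a continuous map from a compact space into $\tilde X$ tame if its range is tame.

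\begin{lemma}\label{extend}
Let $B$ be a closed disc of dimension $1$ or $2$, and let $f:B\to\tilde X$ be continuous. Suppose that $B_0\subseteq B$ is closed and that $f(B_0)$ is tame or empty. Then there is a tame map $B\to\tilde X$ which agrees with $f$ on $B_0$.
\end{lemma}

\begin{proof}
Choose $\delta$ so that $2\delta$ is less than the injectivity radius and $d(\sigma^iqf(b),p)>2\delta$ for all $b\in B_0$ and $i\ge0$. Choose $r$ with $\sum_{j\ge1}\lambda^{-rj}\le1/8$. Starting from $f_{-1}=f$, we modify $\ts^{rj}f_{j-1}$ inside the $2\delta$-balls about the points of $q^{-1}(p)$ so that it misses the concentric open $\delta$-balls: since $\dim B<\dim X$ we can make it miss the centres, and then we push it outwards radially. Let $f_j$ be the composite of the result with $\ts^{-rj}$. The modification moves points by at most $4\delta$, and does nothing on $B_0$. So the $f_j$ converge uniformly to a map $f'$ which agrees with $f$ on $B_0$ and satisfies $d(\sigma^{rj}qf'(b),p)\ge\delta/2$ for all $j\ge0$. Then $d(\sigma^iqf'(b),p)\ge K^{-r}\delta/2$ for all $i\ge0$.
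\end{proof}

Thus $\EE_X$ is nonempty, any two of its points are joined by a tame path, and every tame loop bounds a tame disc.

We now fix an isomorphism $\Phi:\OO(X,\sigma)\to\OO(Y,\tau)$. For a closed invariant subset $\Omega$ of $\hat X$, we write $I(\Omega)$ for the ideal $C_0(\hat X\setminus\Omega)\rtimes\Z$.

\begin{lemma}\label{lattice}
There is an isomorphism $\Theta$ between the lattices of closed invariant subsets of $\hat X$ and $\hat Y$ such that $\Phi(I(\Omega))=I(\Theta\Omega)$. It takes fixed points to fixed points.
\end{lemma}

\begin{proof}
By \cite[Theorem~8.39]{w}, the primitive ideals of $C(\hat X)\rtimes\Z$ are the ideals $I(\Omega)$ for closures $\Omega$ of infinite orbits, together with a circle of kernels of $n$-dimensional representations for each orbit of size $n$. So an ideal has the form $I(\Omega)$ if and only if its hull contains every such circle that it meets. By \eqref{expand} there are finitely many orbits of size $n$, so their circles are the components of the space of $n$-dimensional irreducible representations. Hence $\Phi$ permutes the circles and preserves $n$.
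\end{proof}

Let $\hat p\in\hat X$ be the constant sequence with value $p$, and let $p'$ be the fixed point of $\tau$ with $\Theta\{\hat p\}=\{\hat p'\}$. We use $p'$ to define the lift $\tta$ and the tame subsets of $\tilde Y$.

The map $\ts$ generates a free and proper action of $\Z$ on $\tilde X\setminus\{\tilde p\}$. We write $z\mapsto[z]$ for the orbit map, which is a covering map. We also have a continuous injection $z\mapsto\hat z:=(q\ts^nz)_{n\in\Z}$ of $\tilde X$ into $\hat X$. For a tame set $E$, put
\[
U(E):=\bigcup_{n\in\Z}\hat\sigma^n\hat E,\qquad\Delta(E):=\omega_{\hat\sigma}(\hat E),\qquad\Omega(E):=\{\hat p\}\cup U(E)\cup\Delta(E).
\]
The image of $\Delta(E)$ under $x\mapsto x_0$ is $\omega_\sigma(qE)$, and this image determines $\Delta(E)$ because $\Delta(E)$ is closed and invariant. In particular, $\hat p\notin\Delta(E)$. Since $\hat\sigma^{-n}\hat E\to\hat p$ uniformly, $\Omega(E)$ is the closure of $U(E)$, and its three pieces are disjoint. The sets $\hat\sigma^n\hat E$ leave every compact subset of $U(E)$ as $|n|\to\infty$. So $\Z$ acts freely and properly on $U(E)$, with orbit space $[E]$. Notice that $U(E)$, $\Omega(E)$ and $\Delta(E)$ depend only on $[E]$.

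\begin{lemma}\label{theta}
There is a bijection $\theta:[\EE_X]\to[\EE_Y]$ with the following property: for every tame $E\subseteq\tilde X$ there is a tame $E'\subseteq\tilde Y$ such that $\theta$ maps $[E]$ homeomorphically onto $[E']$ and $\Theta\Delta(E)=\Delta(E')$. The inverse of $\theta$ has the corresponding property.
\end{lemma}

\begin{proof}
Let $E$ be tame, and put $\Delta':=\Theta\Delta(E)$ and $U':=\Theta\Omega(E)\setminus(\{\hat p'\}\cup\Delta')$. Then $\Phi$ induces an isomorphism of $C_0(U(E))\rtimes\Z$ onto $C_0(U')\rtimes\Z$. The first algebra has no finite-dimensional representations, so $\Z$ acts freely on $U'$. Green proved that the crossed product of a free action has continuous trace if and only if the action is proper \cite[Theorem~17]{g}, and its spectrum is then the orbit space. So the action on $U'$ is proper, and $\Phi$ induces a homeomorphism of $[E]$ onto $U'/\Z$. The orbit $o(z)$ corresponding to $[z]$ has closure $\Theta\Omega(\{z\})$. Hence $o(z)=\Theta\Omega(\{z\})\setminus(\{\hat p'\}\cup\Theta\Delta(\{z\}))$ does not depend on $E$, and it accumulates both at $\hat p'$ and on $\Delta'$.

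Choose disjoint open neighbourhoods $V$ of $\hat p'$ and $V'$ of $\Delta'$ such that $\hat\tau^{\pm1}V\cap V'=\emptyset$ and $y_0$ lies in a small ball about $p'$ for all $y\in V$. The compact set $C:=\Theta\Omega(E)\setminus(V\cup V')$ lies in $U'$ and meets every orbit in $U'$. By properness there exists $n_0$ such that $\hat\tau^nC\subseteq V\cup V'$ for $|n|\ge n_0$. So for $y\in C$, one of the two tails $\{\hat\tau^{\pm n}y:n\ge n_0\}$ lies in $V$ and the other lies in $V'$. We call the orbit of $y$ \emph{incoming} if its forward tail lies in $V$. The points of $C$ with incoming orbits form a clopen subset of $C$, and the translates of $C$ form a locally finite cover of $U'$, so the union of the incoming orbits is clopen in $U'$.

We claim that no $o(z)$ is incoming. By \eqref{expand}, all the coordinates of a point on an incoming orbit lie in the countable set $\bigcup_n\tau^{-n}(p')$, so every path of such points is constant. Now take for $E$ the range of a tame path from $z$ to $\ts z$. Its image in $[E]\cong U'/\Z$ is a nonconstant path, and lifts to a nonconstant path in $U'$ starting in $o(z)$. This proves the claim.

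We return to a general $E$. For $y\in C$, we now know that $y_n$ is close to $p'$ for all $n\le-n_0$. So $y=\hat w$, where $w$ is obtained by applying $\tta^{n_0}$ to the lift of $y_{-n_0}$ near $\tilde p'$. These points $w$ depend continuously on $y$, and form a compact set $E'$. If $E'$ were not tame, then some limit $\xi$ of points in $\bigcup_{i\ge0}\hat\tau^iC$ would have $\xi_0=p'$, and then $\hat\tau^n\xi\to\hat p'$; but $\hat\tau^n\xi\notin V$ for $n\ge n_0$. So $E'$ is tame and $U(E')=U'$. The set $\Omega(E)$ is the supremum of the sets $\Omega(\{z\})$ for $z\in E$, so $\Theta\Omega(E)$ is the closure $\Omega(E')$ of $U'$, and $\Delta'=\Delta(E')$.

We can therefore define $\theta[z]:=[w]$, where $\hat w\in o(z)$. The same construction for $\Phi^{-1}$ gives the inverse.
\end{proof}

\begin{lemma}\label{lift}
There is a bijection $\Psi:\EE_X\to\EE_Y$ such that $\Psi$ and $\Psi^{-1}$ map tame sets continuously onto tame sets, $\Delta(\Psi E)=\Theta\Delta(E)$ for every tame $E$, and $\Psi\ts=\tta^{\pm1}\Psi$.
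\end{lemma}

\begin{proof}
Fix $z_0\in\EE_X$ and $w_0\in\EE_Y$ with $\theta[z_0]=[w_0]$. Given $z\in\EE_X$, take a tame path $c$ from $z_0$ to $z$, lift $t\mapsto\theta[c(t)]$ to a path in $\tilde Y\setminus\{\tilde p'\}$ starting at $w_0$, and let $\Psi(z)$ be its endpoint. This does not depend on $c$, because tame loops bound tame discs. So $\Psi$ is continuous along tame paths.

Suppose that $z_k\to z$ in a tame set $E$. Lemma~\ref{extend} with $B_0=\{0\}\cup\{1/k:k\ge1\}$ gives a tame path $c$ with $c(1/k)=z_k$ and $c(0)=z$, and hence $\Psi(z_k)\to\Psi(z)$. Thus $\Psi$ is continuous on $E$. The compact set $\Psi E$ is covered by finitely many sets $\tta^nE'$, where $E'$ is as in Lemma~\ref{theta}. So it is tame, and $\Delta(\Psi E)=\Delta(E')=\Theta\Delta(E)$.

By uniqueness of path lifting, the lift of $\theta^{-1}$ which takes $w_0$ to $z_0$ is inverse to $\Psi$, and $\Psi\ts=\tta^m\Psi$ for a single integer $m$. Since $\Psi$ maps each $\ts$-orbit onto a $\tta$-orbit, $m=\pm1$.
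\end{proof}

\begin{proof}[Proof of Theorem~\ref{stacey}]
The formula $\sigma_*(\gamma)=\ts\gamma\ts^{-1}$ defines an endomorphism of $\Pi_X$, so every element of $\Gamma_X$ has the form $\ts^{-k}\gamma\ts^l$ with $\gamma\in\Pi_X$ and $k,l\in\N$. This element is conjugate to $\gamma\ts^{l-k}$, which is a deck transformation, a strict contraction, or the inverse of a strict contraction. It follows that an element of $\Gamma_X$ is determined by its values at two points, and that $\chi_X(\ts^{-k}\gamma\ts^l):=l-k$ is a well-defined homomorphism.

Let $\gamma'\in\Gamma_Y$, and put $G=\Psi^{-1}\gamma'\Psi$. We have $\Delta(\gamma'E')=\Delta(E')$ for every tame $E'$, since this holds for deck transformations and for $\tta^{\pm1}$. So Lemma~\ref{lift} gives $\omega_\sigma(qGE)=\omega_\sigma(qE)$ for every tame $E$. If $c$ is a tame path, then the set $W$ of Proposition~\ref{clock} is tame, and Theorem~\ref{sync} gives $\sigma^kqGc=\sigma^lqc$. Hence $Gc=\ts^{-k}\gamma\ts^lc$ for some $\gamma\in\Pi_X$. Any three points of $\EE_X$ lie on a tame path, so $G$ is the restriction of a unique element of $\Gamma_X$. By symmetry, conjugation by $\Psi$ gives an isomorphism $\zeta:\Gamma_X\to\Gamma_Y$ with $\zeta(\ts)=\tta^{\pm1}$.

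We claim that $f:=\chi_Y\circ\zeta$ vanishes on $\Pi_X$. Choose a continuous function $\psi:\tilde X\to\R$ with $\psi\circ\gamma=\psi+f(\gamma)$ for $\gamma\in\Pi_X$. Since $f\circ\sigma_*=f$, the function $\psi\circ\ts-\psi$ is $\Pi_X$-invariant, and hence bounded. Because $\ts^{-1}$ is a strict contraction, it follows that $|\psi(z)|=O(\log(2+d(z,\tilde p)))$. Taking $z=\gamma^n\tilde p$ gives $n|f(\gamma)|=O(\log n)$, which proves the claim.

The kernel of $\chi_Y$ is the increasing union of the groups $\tta^{-k}\Pi_Y\tta^k$, and $\Pi_X$ is finitely generated. The same applies with $X$ and $Y$ exchanged, so for large $k$ the formulas
\[
\mu(\gamma):=\tta^k\zeta(\gamma)\tta^{-k}\quad\text{and}\quad\nu(\gamma):=\ts^k\zeta^{-1}(\gamma)\ts^{-k}
\]
define injective homomorphisms $\mu:\Pi_X\to\Pi_Y$ and $\nu:\Pi_Y\to\Pi_X$. If $\zeta(\ts)=\tta^{-1}$, then $\mu=\tau_*^n\mu\sigma_*^n$ for all $n$. This is impossible, because $\Pi_X$ is nontrivial and the nontrivial elements of $\tau_*^n(\Pi_Y)$ move $\tilde p'$ by distances which tend to infinity with $n$. So $\zeta(\ts)=\tta$, and
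\[
\mu\sigma_*=\tau_*\mu,\quad\nu\tau_*=\sigma_*\nu,\quad\nu\mu=\sigma_*^{2k},\quad\mu\nu=\tau_*^{2k}.
\]
Shub proved in \cite{sh} that a homomorphism of fundamental groups which intertwines two expanding maps, based at fixed points, is induced by a unique base-point-preserving continuous map which intertwines them. Let $u:X\to Y$ and $v:Y\to X$ be the maps inducing $\mu$ and $\nu$. Uniqueness gives $vu=\sigma^{2k}$ and $uv=\tau^{2k}$, and hence $(x_n)\mapsto(ux_n)$ is a conjugacy of $\hat X$ onto $\hat Y$.
\end{proof}

For a dilation matrix $A\in M_d(\Z)$, let $H_A:=\bigcup_nA^{-n}\Z^d$, and let $G_A:=H_A\rtimes_A\Z$ be the associated ascending HNN extension of $\Z^d$. Rigidity theorems for group $C^*$-algebras are known for some groups of polynomial growth, such as the torsion-free finitely generated $2$-step nilpotent groups \cite{er}. The groups $G_A$ are solvable and have exponential growth.

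\begin{cor}
Let $A$ and $B$ be dilation matrices of size at least $3$. Then $C^*(G_A)\cong C^*(G_B)$ if and only if $G_A\cong G_B$.
\end{cor}

\begin{proof}
The dual of $H_A$ is the natural extension of $(\T^d,\sigma_{A^t})$, so $C^*(G_A)\cong\OO(\T^d,\sigma_{A^t})$. If $C^*(G_A)\cong C^*(G_B)$, then Theorem~\ref{stacey} gives a conjugacy between the duals. The first \v Cech cohomology group of a compact connected abelian group is its character group, so we obtain an isomorphism $H_A\cong H_B$ which intertwines $A$ and $B$. Hence $G_A\cong G_B$. The converse is trivial.
\end{proof}

For the matrices in Example~\ref{ex} we have $H_{A_n}=\Z[1/2]^3$, and for odd $n$ the cokernel of $A_n-2$ on this group has torsion subgroup $\Z/n\Z$. So the algebras $C^*(G_{A_n})$ with $n$ odd are pairwise non-isomorphic. The matrix $\operatorname{diag}(2,1,1)$ conjugates $A_n$ to $A_{2n}$ over $\Z[1/2]$, so Stacey's crossed product is a strictly coarser invariant than the Toeplitz algebra.

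\end{document}
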